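# A short proof of the counting and sampling Lovász Local Lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jain, Pham and Vuong proved that the solutions of a constraint satisfaction problem can be approximately counted, deterministically, and approximately sampled when $q^3kp\Delta^7$ is below an absolute constant. We give a short, self-contained proof under the weaker hypothesis $10p\Delta^2\le1$. It rests on one two-term linear recurrence that contracts an explicit weight. Unrolling the recurrence gives the counting algorithm, and moving probability mass along the same expansion gives the sampler. The proof enumerates no trees and uses no outside theorem, not even the Local Lemma.

## 1. Introduction

An instance has $n$ variables, each with a domain of size at most $q$, and a set $\mathcal C=\{c_1,\dots,c_m\}$ of constraints, each involving at most $k$ variables. An algorithm may evaluate any constraint on any assignment. Let $\Omega$ be the set of all assignments. Probabilities and expectations refer to the uniform distribution on $\Omega$.

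Each constraint is violated with probability at most $p$, where $0<p<1$. Two distinct constraints are adjacent in the *dependency graph* if they share a variable. This graph has maximum degree at most $\Delta$, where $\Delta\ge1$. To avoid trivialities, assume that $n,q\ge2$, that $m\ge1$, and that every constraint involves a variable. Then $m\le n(\Delta+1)$.

**Theorem 1.** *Suppose that $10p\Delta^2\le1$. Then the instance has a solution. For every $\varepsilon\in(0,1)$, each of the following can be done in time $(n\Delta/\varepsilon)^{O(k\Delta^3\log q)}$.*

*(a) Deterministically approximate the number of solutions within a factor $1\pm\varepsilon$.*

*(b) Sample from a distribution within total variation distance $\varepsilon$ of the uniform distribution on solutions.*

The running time is $(n/\varepsilon)^{\mathrm{poly}(k,\Delta,\log q)}$. So Theorem 1 contains both main theorems of Jain, Pham and Vuong [9, Theorems 1.5 and 1.6], which assume $q^3kp\Delta^7\le c_0$. It shows that one can take $c_0=1/10$.

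### Previous results

The proof in [9] extends Moitra's method [11]. It combines variable freezing, a coupling, a linear program and an enumeration of $\{2,3\}$-trees. He, Wang and Yin [6, 7] weakened the hypothesis to $q^2kp\Delta^5\le c_0$. Wang and Yin [12] reached the exponent $2+o_q(1)$ for constraints that each forbid one local assignment.

In 2026, Liu, Wang, Yin, Zhang and Zhou [10] obtained counting for general constraints under $4ep(\Delta+1)^2\le1$. The exponent 2 is optimal unless $\mathrm{NP}=\mathrm{RP}$ (see [3, 10]). Samplers at this exponent were given by Achlioptas [1], by Jain, Mizgerd and Pham [8], and in later versions of [10].

The simplest earlier counting proof that we know is that of [10]. It has four ingredients.

1. A canonical map sends sets of constraints to *2-trees*, which are independent sets connected in the square of the dependency graph. A description of its fibres is used to regroup inclusion–exclusion.
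2. The number of 2-trees of each size is bounded.
3. The Local Lemma and its conditional form [5] bound the conditional violation probabilities $r$.
4. Truncation errors are tracked through a nonlinear recursion containing products of factors $(1-r)^{-1}$.

The samplers also rest on 2-tree expansions. The simplest one we know is the bounded-degree sampler sketched in [8, §1.2.2]. It adds a reversible Markov chain, analysed by a Dirichlet form estimate and a spectral bound.

### What is new

The contribution is the proof. We replace the nonlinear recursion by a *linear* recurrence with two terms, which can insert constraints as well as delete them. One inequality, checked for a single step, then does the work of all four ingredients above. Sampling needs only one further lemma, an exact identity that takes the place of a convergence analysis.

The constant in the hypothesis also improves slightly (see Section 5). We do not recover the faster randomized algorithms of [8, 10] or the asymmetric criteria of [1, 8].

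Several ideas are borrowed. Adding constraints one at a time comes from [12]. Applying inclusion–exclusion only at distance exactly two from the violated constraints is the key idea of [10]; it also appears in [1] and has roots in [2]. Solving linear equations for ratios of partition functions by a weighted contraction is the classical Kirkwood–Salsburg method (see [4]). Using a signed expansion to move between consecutive distributions is common to [1, 8, 10], and [8] also mixes in a small auxiliary measure.

## 2. The recurrence

A *state* is a pair $s=(J,S)$ of disjoint sets of constraints such that no two members of $J$ are adjacent. Let $\mathbf 1_s=\mathbf 1_{J,S}$ be the indicator function on $\Omega$ of the event

> every constraint in $J$ is violated and every constraint in $S$ is satisfied.

Put $z(s)=\mathbb E\,\mathbf 1_s$. The *goal state* is $g=(\emptyset,\mathcal C)$, so the number of solutions is $|\Omega|\,z(g)$.

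Partition $S=S_1\cup S_2\cup S_3$ according to whether the distance from $J$ in the dependency graph is $1$, $2$, or at least $3$. If $J=\emptyset$, then $S_3=S$. Set

$$
\alpha=1+\frac1{2\Delta^2},\qquad \rho=1-\frac1{20\Delta^2},
$$

and define the *weight* of the state by

$$
w(s)=p^{|J|}\,\alpha^{|S_2|-|S_3|}.
$$

For a set $U$ of variables, $\mathbb E_Uf$ denotes the function obtained by averaging $f$ over the variables in $U$, with the others held fixed. We write $S+b$ and $S-b$ for adding and removing an element.

**Lemma 2.** *For every state $s=(J,S)\ne g$ there are states $s',s''$, numbers $a',a''$, and a set $U$ of at most $k(\Delta+1)|J|$ variables such that*

$$
\mathbb E_U\mathbf 1_s=a'\,\mathbf 1_{s'}+a''\,\mathbf 1_{s''} \tag{1}
$$

*and*

$$
|a'|\,w(s')+|a''|\,w(s'')\le\rho\,w(s). \tag{2}
$$

*Proof.* We find an identity (1) for which

$$
|a'|\,w(s')\le \alpha^{-1}w(s),\qquad |a''|\,w(s'')\le p\,\alpha^{2\Delta^2}w(s). \tag{3}
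$$

This implies (2), because $\alpha^{2\Delta^2}\le e$ and

$$
\alpha^{-1}+ep\le1-\frac1{3\Delta^2}+\frac e{10\Delta^2}\le\rho .
$$

Note that at most $\Delta+\Delta(\Delta-1)=\Delta^2$ constraints lie at distance 1 or 2 from a given constraint.

*Case 1: $S_2\neq\emptyset$. We delete a constraint.* Let $b$ be the first member of $S_2$, and let $U=\emptyset$. Since $b$ is either satisfied or violated,

$$
\mathbf 1_{J,S}=\mathbf 1_{J,\,S-b}-\mathbf 1_{J+b,\,S-b}.
$$

Both pairs on the right are states, because $b$ has no neighbour in $J$. The first has weight $\alpha^{-1}w(s)$. In passing from the first to the second, $|J|$ grows by one. Only constraints within distance 2 of $b$ can change class in the partition, and each raises the exponent $|S_2|-|S_3|$ by at most 2. This proves (3).

*Case 2: $S_2=\emptyset$. We average, then insert a constraint.* Let $U$ be the set of variables of the constraints in $J\cup S_1$, so that $|U|\le k(\Delta+1)|J|$. In the product $\mathbf 1_{J,S}=\mathbf 1_{J,S_1}\mathbf 1_{\emptyset,S_3}$, the first factor depends only on $U$ and the second does not depend on $U$. Hence

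$$
\mathbb E_U\mathbf 1_{J,S}=\theta\,\mathbf 1_{\emptyset,S_3},\qquad\text{where }\theta=z(J,S_1)\le p^{|J|}.
$$

The bound on $\theta$ holds because the members of $J$ share no variables.

Since $s\ne g$, some constraint lies outside $S_3$. Let $b$ be the first one. It is either satisfied or violated, so

$$
\mathbb E_U\mathbf 1_{J,S}=\theta\,\mathbf 1_{\emptyset,\,S_3+b}+\theta\,\mathbf 1_{\{b\},\,S_3}.
$$

The first state on the right has weight $\alpha^{-|S_3|-1}$. The second has weight at most $p\,\alpha^{2\Delta^2-|S_3|}$, by the same count as in Case 1. Since $\theta\,\alpha^{-|S_3|}\le p^{|J|}\alpha^{-|S_3|}=w(s)$, this proves (3). ∎

**Lemma 3.** *We have $z(g)>0$, and $z(s)/w(s)\le z(g)/w(g)$ for every state $s$.*

*Proof.* Let $M$ be the maximum of $z(s)/w(s)$ over the finitely many states. It is positive because $z(\emptyset,\emptyset)=1$. For $s\ne g$, take expectations in (1) and apply (2):

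$$
z(s)=a'z(s')+a''z(s'')\le M\bigl(|a'|\,w(s')+|a''|\,w(s'')\bigr)\le\rho M\,w(s).
$$

As $\rho<1$, the maximum can only be attained at $g$. ∎

In particular, the instance has a solution.

## 3. Counting

Put

$$
\delta=\frac{\varepsilon}{6m},\qquad t=\bigl\lceil20\Delta^2\ln(2/\delta)\bigr\rceil,
$$

so that $2\rho^t\le\delta$. Fix a constraint $c$ and let $s_0=(\emptyset,\mathcal C-c)$. We first approximate the ratio $R=z(s_0)/z(g)$, which is at least 1.

An *expression* is a formal sum $F$ of terms $\lambda\mathbf 1_s$ with $\lambda\in\mathbb R$. Its *weight* is the sum of $|\lambda|\,w(s)$ over its terms. Since $w(s_0)=\alpha w(g)\le2w(g)$, Lemma 3 gives

$$
F\text{ has weight at most }\beta\,w(s_0)\quad\Longrightarrow\quad\mathbb E|F|\le2\beta\,z(g). \tag{4}
$$

**The expansion.** Start from the expression $\mathbf 1_{s_0}$ and perform $t$ rounds. In each round, replace every term $\lambda\mathbf 1_s$ with $s\ne g$ by the two terms $\lambda a'\mathbf 1_{s'}+\lambda a''\mathbf 1_{s''}$ from Lemma 2. Write the result as

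$$
\gamma\,\mathbf 1_g+\xi,
$$

where $\xi$ collects the terms with $s\ne g$. The number $\gamma$ is our estimate of $R$.

By (2), each round multiplies the total weight of the terms with $s\neq g$ by at most $\rho$. So (4) gives

$$
\mathbb E|\xi|\le2\rho^t z(g)\le\delta\,z(g). \tag{5}
$$

By (1), replacements preserve the expectation, so $z(s_0)=\gamma z(g)+\mathbb E\,\xi$. Therefore $|\gamma-R|\le\delta$, and since $R\ge1$,

$$
|\gamma/R-1|\le\delta. \tag{6}
$$

**Proof of Theorem 1(a).** Each subinstance $\mathcal C_i=\{c_1,\dots,c_i\}$ satisfies the hypothesis of the theorem. Let $Z_i$ be its number of solutions in $\Omega$, with $Z_0=|\Omega|$. Run the expansion on $\mathcal C_i$ with $c=c_i$, keeping the same $\delta$ and $t$. By (6), this gives an estimate $\gamma_i$ of $Z_{i-1}/Z_i$ with relative error at most $\delta$. Output

$$
\widehat Z=\frac{|\Omega|}{\gamma_1\cdots\gamma_m}.
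$$

The ratios telescope, so

$$
1-\varepsilon\le(1+\delta)^{-m}\le\widehat Z/Z_m\le(1-\delta)^{-m}\le1+\varepsilon.
$$

Each expansion makes fewer than $2^t$ replacements. A replacement increases $|J|$ by at most one, so always $|J|\le t$. Each $\theta$ can therefore be computed by listing at most $q^{k(\Delta+1)t}$ assignments to $U$. Every coefficient $\lambda$ is a multiple of $|\Omega|^{-t}$ in $[-1,1]$, so exact arithmetic has polynomial cost. Since $t=O(\Delta^2\log(n\Delta/\varepsilon))$, the total time is $(n\Delta/\varepsilon)^{O(k\Delta^3\log q)}$. ∎

## 4. Sampling

The expansion turns $\mathbf 1_{s_0}$ into nearly a multiple of $\mathbf 1_g$. Each replacement only moves mass between assignments that agree outside a small set $U$. If all the intermediate functions were nonnegative, a random assignment could follow these moves. To deal with negative values, we move a $1/N$ fraction of the mass at a time and add a small nonnegative reserve.

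Regard functions on $\Omega$ as signed measures, with norm $\|f\|=\sum_x|f(x)|$. Write $f^-=\max(-f,0)$. A Markov kernel $K$ acts linearly by $(fK)(y)=\sum_xf(x)K(x,y)$, and $\|fK\|\le\|f\|$.

For a function $\pi\ge0$, the *$(U,\pi)$-update* replaces $x$ by a random assignment $y$ that agrees with $x$ outside $U$, chosen with probability proportional to $\pi(y)$. If all these values are zero, it keeps $x$.

This update sends any $\sigma\ge0$ with $\mathbb E_U\sigma=\mathbb E_U\pi$ to $\pi$. Indeed, $\sigma$ and $\pi$ have the same mass on each class of assignments agreeing outside $U$, and the update spreads that mass in proportion to $\pi$.

**Lemma 4.** *Let $f_0,\dots,f_L:\Omega\to\mathbb R$ satisfy $f_0\ge0$ and $\mathbb E_{U_j}f_{j-1}=\mathbb E_{U_j}f_j$ for $1\le j\le L$. For an integer $N\ge1$, put*

$$
h=\sum_{j=1}^L|f_j|+Nf_L^-,\qquad \pi_{r,j}=(N-r)f_0+f_j+(r-1)f_L+h.
$$

*Let $K$ be the kernel that, for $r=1,\dots,N$ in turn, performs the $(U_j,\pi_{r,j})$-updates for $j=1,\dots,L$. Then*

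$$
\|f_0K-f_L\|\le2\|h\|/N.
$$

*Proof.* The choice of $h$ makes $\pi_{r,j}\ge0$ for $1\le r\le N$ and $0\le j\le L$. Since $\pi_{r,j}-\pi_{r,j-1}=f_j-f_{j-1}$, the $(U_j,\pi_{r,j})$-update sends $\pi_{r,j-1}$ to $\pi_{r,j}$. Also $\pi_{r,L}=\pi_{r+1,0}$. So $K$ sends $\pi_{1,0}=Nf_0+h$ to $\pi_{N,L}=Nf_L+h$. By linearity, $f_0K-f_L=(h-hK)/N$. ∎

**Proof of Theorem 1(b).** Let $\mu'$ and $\mu$ be the uniform distributions on the solutions of $\mathcal C-c$ and of $\mathcal C$. Carry out the expansion of Section 3 one replacement at a time, with $L<2^t$ replacements in all. Let $f_j$ be the expression after $j$ replacements, divided by $|\Omega|\,z(s_0)$. Then $f_0=\mu'$. The following three facts hold, the last two using $z(g)\le z(s_0)$.

- We have $\mathbb E_{U_j}f_{j-1}=\mathbb E_{U_j}f_j$, where $U_j$ is the set used in the $j$th replacement. This is because, by (1), $f_j-f_{j-1}$ is a multiple of $\mathbb E_{U_j}\mathbf 1_s-\mathbf 1_s$ for the replaced state $s$.
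- We have $\|f_j\|\le2$ by (4), because replacements never increase the weight.
- We have $f_L=(\gamma/R)\,\mu+\xi/(|\Omega|\,z(s_0))$. So (5) and (6) give $\|f_L-\mu\|\le2\delta$ and, as $\gamma>0$, also $\|f_L^-\|\le\delta$.

Apply Lemma 4 with $N=\lceil2L/\delta\rceil$. Then $\|h\|/N\le 2L/N+\delta\le2\delta$, and hence

$$
\|\mu'K-\mu\|\le\|f_0K-f_L\|+\|f_L-\mu\|\le6\delta. \tag{7}
$$

Let $K_i$ be this kernel for the subinstance $\mathcal C_i$ with $c=c_i$. The sampler draws a uniform element of $\Omega$ and applies $K_1,\dots,K_m$ in order. Kernels do not increase the norm, so the errors in (7) add up to at most $6m\delta=\varepsilon$. Total variation distance is half the norm. Thus the output is within $\varepsilon/2$ of the uniform distribution on solutions.

It remains to implement the updates. The unknown factor $1/(|\Omega|\,z(s_0))$ multiplies every $\pi_{r,j}$, so it cancels from the transition probabilities and can be omitted. Each $K_i$ consists of $NL=O(4^t/\delta)$ updates. Each update evaluates $\pi_{r,j}$ at no more than $q^{k(\Delta+1)t}$ assignments, and each evaluation uses $L+1$ explicit expressions of at most $L+1$ terms. This is within the stated time bound. Finally, to use only fair coins, round the transition probabilities to polynomially many binary digits, at a total cost of at most $\varepsilon/2$ in total variation distance. ∎

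## 5. Two refinements

Neither refinement is needed for Theorem 1.

**The constant.** The hypothesis was used only to bound $\alpha^{-1}+ep$. Fix $\eta\in(0,1)$ and assume instead that

$$
ep\,(2\Delta^2+1)\le1-\eta.
$$

Then Lemma 2 holds with $\rho=1-\eta/(2\Delta^2+1)$. The rest of the proof is unchanged once $t$ is multiplied by $O(1/\eta)$. So for large $\Delta$, the leading constant $4e$ of [1, 10] can be replaced by any constant greater than $2e$.

**The running time.** Let $\ell=\lceil\log_{1.1}(2/\delta)\rceil$. In the expansion, stop replacing a term once its ancestry has taken the second branch $s''$ a total of $\ell$ times.

To bound the effect, give each term an extra weight factor of $1.1$ for each such branch in its ancestry. When $10p\Delta^2\le1$ we have $\alpha^{-1}+1.1\,ep\le1$, so by (3) the total modified weight never increases. The stopped terms therefore have original weight at most $1.1^{-\ell}w(s_0)$. By (4), they add at most $\delta z(g)$ to (5), which is absorbed by halving $\delta$.

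Now $|J|\le\ell$ throughout, and the number of terms created is at most $(t+1)\sum_{i\le\ell}\binom ti=(2\Delta)^{O(\ell)}$. Both algorithms then run in time $(n\Delta/\varepsilon)^{O(k\Delta\log q)}$, which matches the deterministic counting bound of [10].

## References

[1] D. Achlioptas. A sampling Lovász Local Lemma. arXiv:2609.18712, 2026.

[2] N. Alon. A parallel algorithmic version of the local lemma. *Random Structures & Algorithms* 2 (1991).

[3] I. Bezáková, A. Galanis, L. A. Goldberg, H. Guo and D. Štefankovič. Approximation via correlation decay when strong spatial mixing fails. *SIAM Journal on Computing* 48 (2019).

[4] C. Gruber and H. Kunz. General properties of polymer systems. *Communications in Mathematical Physics* 22 (1971).

[5] B. Haeupler, B. Saha and A. Srinivasan. New constructive aspects of the Lovász Local Lemma. *Journal of the ACM* 58 (2011).

[6] K. He, C. Wang and Y. Yin. Sampling Lovász local lemma for general constraint satisfaction solutions in near-linear time. *FOCS* 2022.

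[7] K. He, C. Wang and Y. Yin. Deterministic counting Lovász local lemma beyond linear programming. *SODA* 2023; arXiv:2212.14847.

[8] V. Jain, C. Mizgerd and H. T. Pham. A general counting and sampling Lovász local lemma. arXiv:2609.23671, 2026.

[9] V. Jain, H. T. Pham and T. D. Vuong. Towards the sampling Lovász Local Lemma. *FOCS* 2021; arXiv:2011.12196.

[10] H. Liu, C. Wang, Y. Yin, Y. Zhang and C. Zhou. A counting and sampling Lovász Local Lemma. arXiv:2608.08616, 2026.

[11] A. Moitra. Approximate counting, the Lovász local lemma, and inference in graphical models. *Journal of the ACM* 66 (2019).

[12] C. Wang and Y. Yin. A sampling Lovász Local Lemma for large domain sizes. *FOCS* 2024; arXiv:2307.14872.
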